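\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\def\d{{\rm d}}
\def\e{{\rm e}}
\def\t{{\mathfrak t}}
\def\g{{\mathfrak g}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\vf{{\mathcal X}}
\def\orb{{\mathcal O}}
\def\re{{\rm Re}\,}
\def\ip#1#2{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Positive entropy for all left-invariant metrics]{Positive Entropy for All Left-Invariant Metrics on Unitriangular Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the group of real unipotent upper-triangular $n\times n$ matrices. We prove that the Euler flow of every left-invariant riemannian or subriemannian metric on $T_4$ has a horseshoe. It follows that, for $n\geq4$, every left-invariant geodesic flow on every quotient of $T_n$ by a discrete subgroup has positive topological entropy, as Butler and Gelfreich conjectured. For a class of metrics that includes all the diagonal ones, we find horseshoes on every four-dimensional coadjoint orbit. This answers a question of Butler.
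\end{abstract}

\keywords{Geodesic flows, entropy, nilmanifolds, horseshoes, adiabatic invariants, subriemannian geometry}

\maketitle

\section{Introduction}

Let $G$ be a connected nilpotent Lie group and $\Gamma$ a discrete subgroup. A left-invariant metric on $G$ descends to the nilmanifold $\Sigma=\Gamma\backslash G$. We allow the metric to be riemannian, or subriemannian and bracket-generating. Its geodesic flow is the hamiltonian flow on the unit covectors of $\Sigma$. This paper concerns the groups $T_n$ of unipotent upper-triangular matrices, and the following problem.

\medskip\noindent
{\bf Question A}: {\it If $n\geq4$, can a left-invariant geodesic flow on a quotient of $T_n$ have zero topological entropy?}
\medskip

Butler proved that the entropy vanishes on compact riemannian $2$-step nilmanifolds \cite{B1}, and gave $3$-step examples where it is positive \cite{B2}. Montgomery, Shapiro and Stolin \cite{MSS} had shown that the standard Carnot metric on $T_4$ is not algebraically integrable; see also \cite{BBKM}. Butler and Gelfreich \cite{BG} used a Melnikov integral to find horseshoes for the diagonal hamiltonians $\sum a_{ij}p_{ij}^2$ on $\t_4^*$ with $a_{13}a_{34}=a_{12}a_{24}$ and $a_{13}\neq0$. They conjectured that the answer to Question A is no.

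The strongest earlier result that we know is due to Butler \cite{B3}. He evaluated the Melnikov integral, removed the condition $a_{13}\neq 0$, and obtained horseshoes on an open set of coadjoint orbits. He also noted that the argument of \cite{BG} needs a saddle-centre, and so misses another open set of orbits that is included in the statement of \cite[Theorem 1.1]{BG}. He asked whether those orbits carry horseshoes, and whether any left-invariant metric on $T_4$ is integrable or has zero entropy. Up to automorphisms, the metrics covered by \cite{BG,B3} are the diagonal ones with $a_{13}a_{34}=a_{12}a_{24}$ and their small perturbations.

To state our result, let $X_{ij}$, $i<j$, be the matrix units that span $\t_4={\rm Lie}(T_4)$, and let $p_{ij}$ be the corresponding linear functions on $\t_4^*$. The four-dimensional coadjoint orbits are
$$\orb_k=\{p_{14}=k_1,\ p_{14}p_{23}-p_{13}p_{24}=k_2\},\qquad k_1\neq0.$$
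The {\em principal part} $h_0$ of a quadratic form $h$ on $\t_4^*$ is obtained by setting $p_{13}=p_{24}=p_{14}=0$. Call $h$ {\em admissible} if $h_0$ is positive definite in $p_{12},p_{23},p_{34}$. In that case $2h_0$ is dual to an inner product $\ip{\cdot}{\cdot}$ on $V={\rm span}(X_{12},X_{23},X_{34})$. The hamiltonian of every left-invariant metric is admissible. By a {\em horseshoe} we mean a periodic orbit that is hyperbolic and has a transverse homoclinic orbit, both within its energy level in $\orb_k$.

\begin{theorem}\label{thm:main}
Let $h$ be an admissible hamiltonian on $\t_4^*$, with Euler vector field $E_h$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $E_h$ has a horseshoe on every orbit $\orb_k$ with $|k_2|\geq Ck_1^2$.
\item[(b)] If $h=h_0$, then $E_h$ has a horseshoe on every orbit $\orb_k$ with $k_2\neq0$, at every sufficiently small positive energy.
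\item[(c)] If $X_{23}$ is orthogonal to $X_{12}$ or to $X_{34}$, then $E_h$ has a horseshoe on every orbit $\orb_k$, at every sufficiently large energy.
\end{enumerate}
On each of these orbits, every real-analytic first integral $f$ satisfies $\d f\wedge\d h\equiv0$.
\end{theorem}

Part (a) places no restriction on the metric, and part (b) covers every Carnot metric with horizontal space $V$. Part (c) applies to every diagonal hamiltonian with $a_{12},a_{23},a_{34}>0$. It therefore removes both the relation $a_{13}a_{34}=a_{12}a_{24}$ and the exceptional orbits from the theorems of \cite{BG,B3}. Part (a) has the following consequence, which answers Question A.

\begin{theorem}\label{thm:entropy}
Let $G$ be a connected nilpotent Lie group whose Lie algebra has $\t_4$ as a quotient. For every discrete subgroup $\Gamma$ and every left-invariant riemannian or subriemannian metric, the geodesic flow of $\Gamma\backslash G$ has positive topological entropy.
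\end{theorem}

The hypothesis holds for $T_n$ when $n\geq4$, and for free nilpotent groups of rank and step at least $3$. When $\Gamma\backslash G$ is compact, the entropy is already positive on a compact invariant set. In general we use Bowen's definition \cite{Bow}, for a distance that is locally left-invariant. By Ma\~n\'e's formula \cite{Man}, on a compact quotient the mean number of geodesics of length at most $T$ between two points grows exponentially in $T$, whichever left-invariant riemannian metric is chosen.

Two questions remain open. We do not exclude first integrals that are merely smooth, and we do not know whether (c) holds for every admissible $h$.

Theorem \ref{thm:main} is proved by rescaling the Euler equations to those of a charged particle in a linear magnetic field. The energy surface has channels that run to infinity. Each channel acts as a magnetic mirror \cite{Nor}, and its return map twists infinitely fast about one escaping trajectory, which we call a ray. Two such twists with different centres produce a horseshoe. This is in the spirit of Moser's treatment of the Sitnikov problem \cite{Mos} and of linked twist maps \cite{Dev}.

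The main difficulty is to prove that the centres differ for {\em every} metric, since their distance is smaller than any power of the available parameter. We pass to an inner equation at a complex singularity, an idea taken from the theory of exponentially small splitting \cite{GL,HM,KS}. Here the inner equation turns out to be independent of the metric, and its formal solution diverges because its coefficients obey a positive recursion. Part (c) uses a linear scattering problem instead, much as in the work of Lerman \cite{Ler} and Grotta Ragazzo \cite{GR} on saddle-centre loops, and in \cite{B3}.

\section{The reduction on Lie($T_4$)${}^*$}

This section reduces the Euler equations to a one-parameter family of vector fields $\vf_\kappa$ in dimension three.

\subsection{Poisson geometry of $\t_4^*$}\label{ssec:poisson}

The dual of a Lie algebra $\g$ carries the bracket $\{f,h\}(p)=-p([\d f_p,\d h_p])$, and the Euler vector field of $h$ is $E_h=\{\cdot,h\}$. Left translation identifies $T^*\Sigma$ with $\Sigma\times\g^*$. Projection to $\g^*$ sends the flow of a left-invariant hamiltonian to its Euler flow; see \cite[\S2.1]{BG}.

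Put $e_1=X_{12}$, $e_2=X_{34}$, $e_3=-X_{23}$, and orient $V$ by this basis. Conjugation by diagonal matrices multiplies $X_{12},X_{23},X_{34}$ by arbitrary non-zero numbers $a,b,c$. It multiplies $k_1$ by $abc$ and $k_2$ by $ab^2c$, and it preserves the hypotheses of Theorem \ref{thm:main}. After treating the four choices of signs separately, we may therefore assume that
\begin{equation}\label{eq:norm}
|e_1|=|e_2|=1,\qquad \ip{e_1\times e_2}{e_3}=1,\qquad k_1>0,\quad k_2\geq0.
\end{equation}
On $\orb_{(1,\kappa)}$ the functions
$$q_1=p_{24},\qquad q_2=-p_{13},\qquad p_1=p_{12},\qquad p_2=p_{34}$$
are global canonical coordinates, and $p_3:=-p_{23}$ equals $q_1q_2-\kappa$.

\subsection{The hamiltonians}

Let $h_s$ be obtained from $h$ by replacing each $p_{ij}$ with $s^{j-i-1}p_{ij}$. As $s\to0$, $h_s$ tends to the principal part $h_0$.

\begin{lemma}\label{lem:scale}
Let $\lambda>0$, $s=\sqrt{k_1/\lambda}$ and $\kappa=k_2/(\lambda k_1)$. Up to a constant time change, $E_h$ on $\orb_k\cap\{h=\lambda^2/2\}$ is conjugate to $E_{h_s}$ on $\orb_{(1,\kappa)}\cap\{h_s=1/2\}$.
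\end{lemma}

\begin{proof}
The linear map $p_{ij}\mapsto\lambda s^{j-i-1}p_{ij}$ preserves the Poisson bracket up to a constant factor. It sends $\orb_{(1,\kappa)}$ to $\orb_k$ and pulls $h$ back to $\lambda^2h_s$.
\end{proof}

Define $u=u^1e_1+u^2e_2+u^3e_3\in V$ by $p_j=\ip{u}{e_j}$. The level $h_0=1/2$ of $\orb_{(1,\kappa)}$ becomes
$$M_\kappa=\{(q_1,q_2,u)\ :\ |u|=1,\ q_1q_2=\kappa+p_3\}.$$

\begin{lemma}
The restriction of $E_{h_0}$ to $M_\kappa$ is the vector field
\begin{equation}\label{eq:vf}
\vf_\kappa:\qquad \dot q_1=u^1,\quad \dot q_2=u^2,\quad \dot u=B\times u,\qquad B=q_1e_1-q_2e_2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial h_0/\partial p_j=u^j$, Hamilton's equations give $\dot q_j=u^j$ and
\begin{equation}\label{eq:p}
\dot p_1=-q_2u^3,\qquad \dot p_2=-q_1u^3,\qquad \dot p_3=q_1u^2+q_2u^1.
\end{equation}
By (\ref{eq:norm}), these are the inner products of $B\times u$ with $e_1,e_2,e_3$.
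\end{proof}

\noindent{\bf Remarks.} (1) The manifold $M_\kappa$ has four {\em channels}, $\pm q_j\geq L$ with $L$ large. The form of (\ref{eq:vf}) is unchanged if $e_1,e_2,q_1,q_2$ all change sign. It is also unchanged if the indices $1,2$ are exchanged and the orientation is reversed. A result about the channel $q_1\geq L$ therefore applies to all four.

(2) On $M_\kappa\cap\{q_1=L\}$ the symplectic form is $L^{-1}\d p_3\wedge\d p_2$. Up to sign, this is $u^1/L$ times the area form of the sphere $|u|=1$.

\section{Analysis of $\vf_\kappa$}

The inner product on $V$ is fixed from now on, and all constants may depend on it. The aim of this section is to prove

\begin{prop}\label{prop:large}
The vector field $\vf_\kappa$ has a horseshoe for all sufficiently large $\kappa$.
\end{prop}

\subsection{A criterion for horseshoes}

We use Katok's theorem in the following form. If a smooth diffeomorphism of a closed surface has positive topological entropy on a compact invariant set $\Lambda$, then every neighbourhood of $\Lambda$ contains a hyperbolic periodic orbit together with a transverse homoclinic orbit. This is \cite[Theorem S.5.9]{KH}, combined with the variational principle and Ruelle's inequality; see also \cite{Kat}.

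Let $P_n$ be smooth embeddings of planar domains in $\C$, whose domains eventually contain each compact subset of $\C\setminus\{0\}$. We call $(P_n)$ a {\em twisting sequence} if
$$P_n(z)=z\exp(\varrho_n(z)+i\Theta_n(z)),$$
where $\varrho_n,\Theta_n$ are real and continuous, and $\varrho_n\to0$ and $\Theta_n/\lambda_n\to|z|^{-4}$ locally uniformly for some $\lambda_n\to+\infty$. We call a real affine automorphism $A$ of $\C$ {\em crossing} if the unit circle and its image under $A$ have at least two transverse intersections.

The next lemma is a version of the usual path-stretching argument for linked twist maps; compare \cite{KY,PZ}.

\begin{lemma}\label{lem:crit}
Let $(P_n),(P_n')$ be twisting sequences. Let $S_n,S_n'$ be smooth embeddings that converge locally uniformly on $\C$ to affine maps $A,A'$. Assume that $A$ is crossing, and that $A'$ is either crossing or a rotation about $0$. Then, for large $n$, the map $S_nP_nS_n'P_n'$ has a hyperbolic periodic point with a transverse homoclinic point.
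\end{lemma}

\begin{proof}
If $A'$ is a rotation, then $P_nS_n'P_n'$ is itself a twisting sequence, with constants $\lambda_n+\lambda_n'$. In either case, then, our map is a product of one or two factors of the form $S_nP_n$ in which $S_n$ has a crossing limit.

Consider such a factor, with limit $A$. Near a transverse intersection, $|z|$ and $|A^{-1}z|$ are coordinates. For a small fixed $a>0$, the inequalities
$$\big||z|-1\big|\leq a,\qquad \big||A^{-1}z|-1\big|\leq2a$$
define disjoint small rectangles $R_0(A),R_1(A)$ about two such intersections. Call a path in a rectangle {\em horizontal} if it joins the sides $|z|=1\pm a$.

Let $c$ be a horizontal path in a rectangle belonging to either factor. For large $n$, uniformly in $c$, the path $A^{-1}S_nP_nc$ lies in the annulus $||z|-1|<2a$. The change of argument along it has absolute value
$$\lambda_n\left[(1-a)^{-4}-(1+a)^{-4}+o(1)\right],$$
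which tends to infinity. The rectangle $A^{-1}R_j(A)$ reaches from one boundary circle of this annulus to the other, so each of its lifts separates the universal cover. Hence, for each $j=0,1$, a subpath of $c$ is mapped by $S_nP_n$ to a horizontal path in $R_j(A)$.

By taking nested subpaths, one realizes every finite itinerary through the rectangles. The points whose full orbits pass through the rectangles thus form a compact invariant set $\Lambda$ that factors onto the full $2$-shift. Each factor embeds a closed disc containing, in its interior, the two rectangles on which it is used. It therefore agrees on that disc with a diffeomorphism of the $2$-sphere. Apply Katok's theorem to the product of these diffeomorphisms and to $\Lambda$.
\end{proof}

\subsection{The return map of a channel}\label{ssec:channel}

In the channel $q_1\geq L$ we use the coordinates $(q_1,u)$. Say that the channel is {\em $\eta$-straight} if
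\begin{enumerate}
\item[(i)] $1+|\kappa|\leq\eta L^2$;
\item[(ii)] there are two trajectories $u=u_\pm(q_1)$, $L\leq q_1<\infty$, such that $u_\pm\to\pm e_1$ as $q_1\to\infty$ and each curve $u_\pm$ has length at most $\eta$.
\end{enumerate}
These trajectories are the outgoing and incoming {\em rays}. Let $u^\perp$ be the orthogonal projection of $u$ to $e_1^\perp$. Identify this plane isometrically with $\C$, so that multiplication by $i$ is $e_1\times{}$. (In the channel $q_2\geq L$, multiplication by $i$ is accordingly $-e_2\times{}$.) The outgoing and incoming sections $\Pi_\pm$ are the parts of $\{q_1=L\}$ near $u=\pm e_1$, with coordinate $z=(u-u_\pm(L))^\perp$. Both are transverse to the flow.

\begin{lemma}\label{lem:channel}
Suppose that the channel is $\eta$-straight. If $\eta$ and $r=|z|>0$ are small, the trajectory through $z\in\Pi_+$ first returns to $\{q_1=L\}$ at a point
$$P(z)=z\exp(\varrho(z)+i\Theta(z))\in\Pi_-.$$
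Here $\varrho,\Theta$ are real and continuous. As $\eta,r\to0$, uniformly in $\kappa$ and $L$,
$$\varrho=o(1),\qquad\Theta=\left(\tfrac83+o(1)\right)L^2r^{-4}.$$
\end{lemma}

\begin{proof}
Fix a small $\rho>0$ and let $\eta,r$ be much smaller than $\rho$. The constants in $O(\cdot)$ do not depend on $\rho$, while $o(1)$ refers to $\eta,r\to0$ with $\rho$ fixed.

\smallskip
{\em Step 1: motion near a ray.} Let $Z=(u-u_\pm(q_1))^\perp$. Consider a piece of trajectory in the channel on which $u$ is near $\pm e_1$ and $0<|Z|\leq2\rho$. There $p=(p_2,p_3)$ is a coordinate on the sphere, and we write $p_1=-H(p)$. Thus $H=\mp\sqrt{1-|u^\perp|^2}$ has a non-degenerate extremum at $\pm e_1$. Since $\sum u^j\d p_j=0$, its partial derivatives are $H_j=u^j/u^1$. With $\tau=q_1^2/2$ as the independent variable, (\ref{eq:p}) becomes
$$p_2'=-H_3,\qquad p_3'=H_2+\frac{\kappa+p_3}{2\tau}.$$
Let $p_*(\tau)$ be the ray, let $D=p-p_*$, and put
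$$K(D,\tau)=H(p_*+D)-H(p_*)-\nabla H(p_*)\cdot D.$$
Then $D_2'=-K_3$ and $D_3'=K_2+D_3/(2\tau)$, so
$$\frac{\d K}{\d\tau}=\frac{D_3K_3}{2\tau}+O(|D|^2|p_*'|),\qquad (D_2D_3)'=D_2K_2-D_3K_3+\frac{D_2D_3}{2\tau}.$$
Also $D_2K_2+D_3K_3=2K+O(|D|^3)$. The function $I=K+D_2D_3/(4\tau)$ therefore satisfies $|I|=\frac12|Z|^2(1+O(\rho))$ and
\begin{equation}\label{eq:I}
(\log|I|)'=\frac1{2\tau}+O\left(\frac{|Z|}\tau+\frac1{\tau^2}+|p_*'|\right).
\end{equation}
The last two error terms have integral $O(\eta)$. Using only $|Z|\leq2\rho$, we get
\begin{equation}\label{eq:grow}
|Z(\tau_1)|\leq\tfrac32(\tau_1/\tau_2)^{1/5}|Z(\tau_2)|\qquad(\tau_1\leq\tau_2).
\end{equation}
Hence $\int|Z|\,\d\tau/\tau=O(\rho)$. A second use of (\ref{eq:I}) shows that
\begin{equation}\label{eq:mu}
|Z|^2/q_1\ \text{ is constant up to a factor }1+O(\rho).
\end{equation}
Finally, (\ref{eq:vf}) gives
$$\frac{\d u^\perp}{\d\tau}=\frac{iu^\perp}{u^1}-\frac{\kappa+p_3}{2\tau u^1}(e_2\times u)^\perp.$$
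The derivative of the right side with respect to $u^\perp$ is $\pm i+O(\rho)$, so $|(\arg Z)'|\leq2$.

Put $Q=L/r^2$. By (\ref{eq:grow}), the trajectory through $z$ reaches $|Z|=\rho$. By (\ref{eq:mu}), it first does so at $q_1=Q\rho^2(1+O(\rho))$. Up to this point $\arg Z$ has changed by $O(\rho^4Q^2)$.

\smallskip
{\em Step 2: the turn.} Set $q_1=Qx$ and $t=QT$. Then
\begin{equation}\label{eq:slowtime}
\frac{\d x}{\d T}=u^1,\qquad\frac{\d p_1}{\d T}=-\frac{p_3u^3}x-\frac{\kappa u^3}x.
\end{equation}
We work on bounded $T$-intervals on which $x$ stays in a fixed compact subset of $(0,\infty)$. By (\ref{eq:p}), the last term of (\ref{eq:slowtime}) equals $\kappa Q^{-2}x^{-2}\,\d p_2/\d T$. Integration by parts shows that its integral is $o(1)$.

For a smooth function $f$ on the sphere, let $\bar f$ be its mean under rotations about $e_1$. There is a smooth $\hat f$ whose derivative along $e_1\times u$ is $f-\bar f$. Since $q_2/q_1=O(\eta)$,
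$$f-\bar f=\frac1{Q^2x}\frac{\d\hat f}{\d T}+O(\eta).$$
Another integration by parts allows us to replace $u^1$ and $p_3u^3$ by their means in the integrated form of (\ref{eq:slowtime}), with error $o(1)$. The mean of $u^1$ is $p_1$. Since $u^3=\ip{e_1\times e_2}{u}$, the mean of $p_3u^3$ is $(1-p_1^2)/2$. By Gronwall's inequality, $(x,p_1)$ stays within $o(1)$ of the solution of
$$\frac{\d x}{\d T}=p_1,\qquad\frac{\d p_1}{\d T}=-\frac{1-p_1^2}{2x}$$
with the same initial value.

This system conserves $\nu=(1-p_1^2)/x$, and $\nu=1+O(\rho)$ by Step 1. So $p_1$ decreases at the rate $\nu/2$. Follow it from its initial value $\sqrt{1-\rho^2}+o(1)$ to the opposite value, at which time $x$ is back at its initial value. Along the true trajectory $|u^\perp|\geq\rho-o(1)$, and $\arg u^\perp$ has $t$-derivative $q_1(1+o(1))$. Thus $\arg u^\perp$ increases by
$$(1+o(1))\,Q^2\int x\,\d T=(1+o(1))\frac{2Q^2}{\nu^2}\int_{-\sqrt{1-\rho^2}}^{\sqrt{1-\rho^2}}(1-y^2)\,\d y=\left(\tfrac83+O(\rho)\right)Q^2.$$

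\smallskip
{\em Step 3: the return.} The trajectory is now near the incoming ray, with $|Z|=\rho+o(1)$ and $q_1=Q\rho^2(1+O(\rho))$. By (\ref{eq:grow}), $|Z|$ stays below $2\rho$ while $q_1$ decreases to $L$. By (\ref{eq:mu}), it arrives with $|Z|=r(1+O(\rho))$. Meanwhile $\arg Z$ changes by $O(\rho^4Q^2)$.

To define $\Theta$, extend $Z$ to the whole excursion. Do this by subtracting from $u^\perp$ a convex combination of $u_\pm^\perp(q_1)$ whose weights are continuous in $p_1$, and which equals $u_\pm^\perp$ for $\pm p_1\geq1/2$. Then $Z$ never vanishes, and $Z=u^\perp(1+o(1))$ in Step 2. The total change $\Theta(z)$ of $\arg Z$ is continuous in $z$ and equals $(\frac83+O(\rho))Q^2$. As $\rho$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The rays for large $\kappa$}

Let $\kappa$ be large, and consider the component of $M_\kappa$ where $q_1,q_2>0$. Define $\sigma$ by $q_1-q_2=2\sqrt\kappa\sinh\sigma$. Then
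$$q_1=\sqrt\kappa(\e^\sigma+g),\quad q_2=\sqrt\kappa(\e^{-\sigma}+g),\quad g=\cosh\sigma\left(\sqrt{1+\frac{p_3}{\kappa\cosh^2\sigma}}-1\right).$$
Write $\ip{e_1}{e_2}=\cos2\theta$ with $0<\theta<\pi/2$, and put
\begin{gather*}
b=\e^\sigma e_1-\e^{-\sigma}e_2,\qquad\beta^2=\ip bb=2\cosh2\sigma-2\cos2\theta,\\
\Phi=\sinh2\sigma-2\sigma\cos2\theta,\qquad\zeta=\kappa\Phi(\sigma).
\end{gather*}
Here $\beta>0$ for real $\sigma$, and $\Phi_\sigma=\beta^2$. We use the positive orthonormal frame
$$f_0=b/\beta,\qquad f_1=f_2\times f_0,\qquad f_2=e_1\times e_2/\sin2\theta.$$
From $b\times b_\sigma=2\sin2\theta\,f_2$ one finds
$$\frac{\d f_0}{\d\zeta}=\chi f_1,\qquad\frac{\d f_1}{\d\zeta}=-\chi f_0,\qquad\chi=\frac{2\sin2\theta}{\kappa\beta^4}.$$

Fix a direction $\epsilon=\pm1$. For $u$ near $\epsilon f_0$, write $u=\sum w_jf_j$, with $w=(w_1,w_2)$ and $w_0=\epsilon\sqrt{1-w_1^2-w_2^2}$. Let $\ell(u)=u^1-u^2$, so that $\ell(b)=2\cosh\sigma$, and let
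$$N=\frac{\ell(u)}{\ell(f_0)}=w_0+\alpha_1w_1+\alpha_2w_2,\qquad\alpha_1=\frac{\ell(f_2\times b)}{\ell(b)},\quad\alpha_2=\frac{\beta\,\ell(f_2)}{\ell(b)}.$$
Then $\dot\zeta=\sqrt\kappa\,\beta N$ and $B=\sqrt\kappa\,(b+g(e_1-e_2))$. With $\zeta$ as the independent variable and $J(w_1,w_2)=(-w_2,w_1)$, equation (\ref{eq:vf}) becomes
\begin{equation}\label{eq:w}
w'=F(\zeta,w):=\frac{Jw}N-(\chi w_0,0)+\frac g{\beta N}\Big(\ip{e_1-e_2}{u\times f_j}\Big)_{j=1,2}.
\end{equation}

We study this equation for complex $\zeta$ and $w$. The inner and cross products are extended bilinearly, and $|\cdot|$ is the hermitian norm. Let $\gamma=\sin2\theta-2\theta\cos2\theta>0$, so that $\Phi(\pm i\theta)=\pm i\gamma$. Let $d=d(\zeta)$ be the distance from $\zeta$ to the slits $\{iy:y\in\R,\ |y|\geq\gamma\kappa\}$, and let $\Omega_R=\{d>R\}$. Constants below are independent of $\kappa$.

\begin{lemma}\label{lem:F}
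There are $\rho_0,C_0>0$ such that, for large $\kappa$, $F$ extends holomorphically to $\Omega_1\times\{|w|<\rho_0\}$ and satisfies
\begin{equation}\label{eq:Fbd}
|F(\zeta,0)|\leq C_0/d,\qquad\|\partial_wF-\epsilon J\|\leq C_0(|w|+1/d).
\end{equation}
If $\epsilon=1$ and $\zeta=i\gamma\kappa+z$, then as $\kappa\to\infty$ equation (\ref{eq:w}) converges, locally uniformly in $(z,w)$, to
\begin{equation}\label{eq:inner}
w_1'=-\frac{w_2}{N}+\frac{iw_0}{4z},\qquad w_2'=\frac{w_1}{N},\qquad N=w_0-iw_1.
\end{equation}
\end{lemma}

\begin{proof}
Consider the domain
$$\Delta=\left\{\sigma=x+iy\ :\ |y|<\frac\pi2,\ \ \cos2y>\frac{2x}{\sinh2x}\cos2\theta\right\}.$$
The function $\re\Phi=\sinh2x\cos2y-2x\cos2\theta$ has the sign of $x$ on $\Delta$ and vanishes on $\partial\Delta$. Also $|\Phi|\to\infty$ as $|x|\to\infty$, and the only zeros of $\beta^2$ in $\overline\Delta$ are the simple zeros $\pm i\theta\in\partial\Delta$. So $\Phi$ maps each half $\Delta\cap\{\pm x>0\}$ to the corresponding half-plane properly and without critical points, and hence biholomorphically. It maps the segment $(-i\theta,i\theta)$ bijectively onto $(-i\gamma,i\gamma)$. Thus $\sigma$ and $\beta$ are holomorphic functions of $\zeta$ off the slits.

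On $\Delta$ we have $|y|\leq\max(\theta,\pi/4)$, so $|\cosh\sigma|$ is comparable to $\e^{|x|}$. Hence $\alpha_1,\alpha_2$ are bounded and $N=\epsilon+O(|w|)$. Near $i\theta$,
\begin{equation}\label{eq:beta}
\beta^4\sim2\Phi_{\sigma\sigma}(i\theta)(\Phi-i\gamma)=8i\sin2\theta\,(\Phi-i\gamma),
\end{equation}
and similarly near $-i\theta$. Note that $u$ and $u\times f_j$ are combinations of the frame vectors with bounded coefficients. There are two regions to consider.

If $|x|\leq1$, then $\beta$ is bounded, $d=O(\kappa|\beta|^4)$ by (\ref{eq:beta}), and the frame is $O(|\beta|^{-1})$. On $\Omega_1$ this gives $p_3/\kappa=O(\kappa^{-3/4})$, so $g$ is holomorphic and $g=O(\kappa^{-1}|\beta|^{-1})$. The last term of (\ref{eq:w}) is then $O(\kappa^{-1}|\beta|^{-3})$.

If $|x|\geq1$, then $|\beta|$ is comparable to $\e^{|x|}$, $d=O(\kappa|\beta|^2)$, and the frame is bounded. Again $g$ is holomorphic, and the last term of (\ref{eq:w}) is $O(\kappa^{-1}|\beta|^{-2})$.

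In both regions $F=Jw/N+O(1/d)$. After decreasing $\rho_0$, Cauchy's estimate in $w$ gives (\ref{eq:Fbd}).

Now let $\zeta=i\gamma\kappa+z$ and $\kappa\to\infty$. Then $\sigma\to i\theta$, and (\ref{eq:beta}) gives $\chi\to1/(4iz)$. Since $\kappa|\beta|^3\to\infty$, the last term of (\ref{eq:w}) tends to zero, and so does $\alpha_2$. At $\sigma=i\theta$, $b$ is a non-zero null vector in the plane $f_2^\perp$, so $f_2\times b$ is a multiple of $b$. There $\ip{f_2\times b}{b_\sigma}=2\sin2\theta$ and $\ip b{b_\sigma}=2i\sin2\theta$, so the multiple is $-i$. Hence $\alpha_1\to-i$.
\end{proof}

Call $w$ {\em small} if $|w|\leq3C_0/d$. By (\ref{eq:Fbd}), there is a $C_1$ such that $\|\partial_wF-\epsilon J\|\leq C_1/d$ when $w$ is small and $d$ is large. As $J$ is skew-hermitian, the difference $D$ of two distinct small solutions satisfies
\begin{equation}\label{eq:gron}
\left|\frac{\d}{\d t}\log|D(\zeta+t)|\right|\leq\frac{C_1}{d(\zeta+t)}\qquad(t\in\R).
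\end{equation}

\begin{lemma}\label{lem:rays}
Let $v_1=\epsilon JF(\zeta,0)$. There is an $R$ such that, for large $\kappa$, equation (\ref{eq:w}) has solutions $w^\pm$ on $\Omega_R\cap\{\pm\re\zeta\geq0\}$ with
$$w^\pm=v_1+O(d^{-2}),\qquad|w^\pm|\leq2C_0/d.$$
They are continuous, holomorphic in the interior, and real on the real axis. Moreover, $w^+(0)-w^-(0)=O(\kappa^{-j})$ for every $j$.
\end{lemma}

\begin{proof}
Starting with $v_0=0$, define
$$r_j=v_j'-F(\zeta,v_j),\qquad v_{j+1}=v_j+(\epsilon J)^{-1}r_j.$$
Then $r_{j+1}=(\epsilon J)^{-1}r_j'+O(|r_j|/d)$. Induction and Cauchy's estimate on discs of radius $d/2$ give numbers $R_j$ such that, on $\Omega_{R_j}$ and for $j\geq 1$,
$$r_j=O(d^{-j-1}),\qquad v_j=v_1+O(d^{-2}).$$
We seek $w^\pm=v_j+y$ by solving
$$y(\zeta)=-\int_0^{\pm\infty}\e^{-t\epsilon J}\Big[F(\cdot,v_j+y)-F(\cdot,v_j)-\epsilon Jy-r_j\Big](\zeta+t)\,\d t.$$
The matrix $\e^{-t\epsilon J}$ is unitary. If $\pm\re\zeta\geq0$ and $t\geq0$, then $d(\zeta\pm t)^2\geq d(\zeta)^2+t^2$. Therefore
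$$\int_0^\infty d(\zeta\pm t)^{-j-1}\d t\leq I_j\,d(\zeta)^{-j},\qquad I_j=\int_0^\infty(1+t^2)^{-(j+1)/2}\d t.$$
As $I_j\to0$, we may take $j>\max(2,C_1)$ with $C_1I_j\leq1/2$. Use the norm $\sup d^j|y|$, and the ball whose radius is twice a uniform bound for the norm of the term containing $r_j$. After increasing $R_j$, every $y$ in this ball satisfies $|v_j+y|\leq2C_0/d$. The right side is then a contraction of the ball. It preserves continuity, holomorphy and reality, so we obtain solutions $w^\pm=v_j+O(d^{-j})$.

By (\ref{eq:gron}), two small solutions whose difference is $O(d^{-j})$ along a horizontal half-line, with $j>C_1$, coincide there. Larger values of $j$ therefore give restrictions of the same solutions. Since $d(0)=\gamma\kappa$, the last assertion follows.
\end{proof}

\subsection{The splitting is non-zero: $w^+(0)\neq w^-(0)$}

\begin{lemma}\label{lem:split}
Let $\epsilon=1$. Then $w^+(0)\neq w^-(0)$ for all sufficiently large $\kappa$.
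\end{lemma}

\begin{proof}
Suppose that equality holds along a sequence $\kappa\to\infty$. By continuity, both $w^\pm$ solve (\ref{eq:w}) along the segment $\Omega_R\cap i\R$, so they agree on it. By Morera's theorem they form a single holomorphic solution $w$ on $\Omega_R$.

Let $d_\infty(z)$ be the distance from $z$ to $i[0,\infty)$, and let $U=\{d_\infty>R\}$. By Montel's theorem and Lemma \ref{lem:F}, a subsequence of $w(i\gamma\kappa+z)$ converges on $U$ to a solution $W$ of (\ref{eq:inner}) with $|W|\leq2C_0/d_\infty$. The function
$$\widetilde W(z)=(W_1(-z),-W_2(-z))$$
solves (\ref{eq:inner}) on $-U$. We have
$$U\cap(-U)=\{|\re z|>R\},\qquad U\cup(-U)=\{|z|>R\}.$$

We claim that $W=\widetilde W$ on the intersection. For $\re z>R$, their difference $D$ is bounded and satisfies $D'=(J+O(1/\re z))D$. Thus $|D|\leq2|D'|$ when $\re z$ is large, and Cauchy's estimate gives, for large $x$,
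$$\sup_{\re z\geq2x}|D|\leq\frac2x\sup_{\re z\geq x}|D|.$$
So $D$ decays faster than any power along the positive real axis. As in (\ref{eq:gron}), this forces $D=0$. The substitution $z\mapsto-z$ gives the claim for $\re z<-R$.

Hence $W$ extends holomorphically to $|z|>R$, with $W_1$ even and $W_2$ odd. It is $O(1/|z|)$, because $d_\infty=|z|$ in the lower half-plane. Let $W_0=\sqrt{1-W_1^2-W_2^2}$. Then $N=W_0-iW_1$ has a convergent expansion
\begin{equation}\label{eq:series}
N=\sum_{j\geq0}c_j\xi^j,\qquad\xi=-z^{-2},\quad c_0=1.
\end{equation}

We now show that this is impossible. Let $\partial_\pm=\d/\d z\pm1/(4z)$. Equation (\ref{eq:inner}) gives $W_0'=-iW_1/(4z)$, and hence $iW_2=N\partial_-N$. Since $W_0+iW_1=(1-W_2^2)/N$, it also gives
$$2iW_2'=\frac{2iW_1}N=\frac{1-W_2^2}{N^2}-1.$$
Elimination of $W_2$ yields
$$N^{-2}=1+(\partial_-N)^2+2N\,\partial_+\partial_-N.$$
On substituting (\ref{eq:series}), this becomes $N=(1-\xi Y)^{-1/2}$, where
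$$Y=\Big(\sum_j(2j+\tfrac14)c_j\xi^j\Big)^2+2N\sum_j(2j+\tfrac14)(2j+\tfrac34)c_j\xi^j.$$
The Taylor coefficients of $(1-x)^{-1/2}=1+\frac12x+\cdots$ are positive. So $c_{j+1}$ is a polynomial in $c_0,\dots,c_j$ with non-negative coefficients. By induction every $c_j$ is positive, and
$$c_{j+1}\geq(2j+\tfrac14)(2j+\tfrac34)\,c_j.$$
The series (\ref{eq:series}) therefore has radius of convergence zero, a contradiction.
\end{proof}

\subsection{The passage between two channels}

Take $L=\kappa$. Near the solutions $w^\pm$, the sections $q_1=L$ and $q_2=L$ lie at $\zeta\sim\kappa^2/2$ and $\zeta\sim-\kappa^2/2$ respectively. Beyond these sections the frame turns through an angle $O(1/\kappa)$, and $(w^\pm)'=O(d^{-2})$ by Cauchy's estimate. Also $f_0\to e_1$ as $\zeta\to+\infty$, and $f_0\to-e_2$ as $\zeta\to-\infty$. Both channels are therefore $\eta$-straight with $\eta=O(1/\kappa)$. The rays of the first are the solutions $w^+$ for $\epsilon=\pm1$, and the rays of the second are the solutions $w^-$.

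For $\epsilon=1$ the flow leads from the incoming section of the second channel to the outgoing section of the first. For $\epsilon=-1$ the channels exchange roles. Let $S_\epsilon$ be the resulting Poincar\'e map, in the coordinates of section \ref{ssec:channel}.

\begin{lemma}\label{lem:pass}
There is an $m$ such that, as $\kappa\to\infty$,
$$S_\epsilon(z)=\delta_\epsilon+(1+o(1))\,\omega_\epsilon z\qquad\text{uniformly for }|z|\leq\kappa^{-m}.$$
Here $\omega_\epsilon,\delta_\epsilon\in\C$ depend on $\kappa$, $|\omega_\epsilon|=1$, and $\delta_\epsilon=O(\kappa^{-j})$ for every $j$. For large $\kappa$, $\delta_{+1}\neq0$.
\end{lemma}

\begin{proof}
In this proof $w$ is real, and we identify it with $w_1+iw_2$.

We first compare the two kinds of coordinates at $q_1=L$. Let two trajectories close to a ray meet this section at $z$ and $\tilde z$. Parametrize them by $q_1-q_2$, which is a function of $\zeta$. On the section $q_1-q_2=L-(\kappa+p_3)/L$, so the two parameter values differ by $O(|z-\tilde z|/L)$. The derivative of $u$ with respect to this parameter is $O(|B\times u|)=o(L)$. Moreover, $(f_1,f_2)$ tends to an orthonormal basis of $e_1^\perp$ with $e_1\times f_1=f_2$. Hence the difference $D=w-\tilde w$, taken at either parameter value, equals $(1+o(1))(z-\tilde z)$ times a fixed unit complex number. The same holds at $q_2=L$.

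On $[-\kappa^2,\kappa^2]$ we have $\int\d\zeta/d=O(\log\kappa)$. By (\ref{eq:gron}), the distance between two small solutions changes on this interval by at most a fixed power of $\kappa$. Together with Lemma \ref{lem:rays}, this shows that for a sufficiently large $m$, each trajectory with $|z|\leq\kappa^{-m}$ stays within $\kappa^{-4}$ of $w^\pm$ on the respective halves of the interval. In particular it equals $v_1+O(d^{-2})$ and reaches the other section. It also shows that $\delta_\epsilon=S_\epsilon(0)$ is $O(\kappa^{-j})$ for every $j$. This number vanishes only if $w^+(0)=w^-(0)$, so $\delta_{+1}\neq0$ by Lemma \ref{lem:split}.

The matrix $\partial_wF(\zeta,v_1)-\epsilon J$ is holomorphic and $O(1/d)$, so its derivative is $O(d^{-2})$. The difference $D$ between the trajectories through $z$ and $0$ thus satisfies
$$D'=(i\epsilon+a_1)D+a_2\overline D+O(d^{-2}|D|),$$
where $a_1,a_2=O(1/d)$ are independent of $z$, and $a_2'=O(d^{-2})$. The substitution $\widehat D=D+a_2\overline D/(2i\epsilon)$ gives
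$$\widehat D'=(i\epsilon+a_1+O(d^{-2}))\widehat D.$$
Since $\int_\R d^{-2}\,\d\zeta=O(1/\kappa)$, we conclude that $S_\epsilon(z)-\delta_\epsilon=(1+o(1))\omega z$ for some $\omega\neq0$ independent of $z$.

Finally, $S_\epsilon$ preserves the symplectic form. Near the rays, this form has density $(1+o(1))/L$ on both sections, by the second remark of section 2. So $|\omega|\to1$, and we take $\omega_\epsilon=\omega/|\omega|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
It suffices to show that every sequence $\kappa_n\to\infty$ has a term for which there is a horseshoe. Let $P^{(1)},P^{(2)}$ be the return maps of the two channels. Then $S_{+1}P^{(2)}S_{-1}P^{(1)}$ is a Poincar\'e map of $\vf_\kappa$, and so is $S_{-1}P^{(1)}S_{+1}P^{(2)}$.

Let $\delta=\max_\epsilon|\delta_\epsilon|>0$, and use the coordinate $z/\delta$ on all four sections. By Lemma \ref{lem:channel}, $P^{(1)}$ and $P^{(2)}$ become twisting sequences. By Lemma \ref{lem:pass}, after passing to a subsequence, the maps $S_\epsilon$ converge locally uniformly on $\C$ to maps
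$$z\mapsto t_\epsilon+\omega_\epsilon z,\qquad|\omega_\epsilon|=1,\qquad\max_\epsilon|t_\epsilon|=1.$$
Such a map is crossing if $t_\epsilon\neq0$, and is a rotation about $0$ otherwise. Lemma \ref{lem:crit} therefore applies to one of the two Poincar\'e maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (c)]
Fix $\kappa>0$ such that $\vf_\kappa$ has a horseshoe. Horseshoes persist under perturbation, so $E_{h_s}$ has one on $\orb_{(1,\kappa)}\cap\{h_s=1/2\}$ for all small $s$. Given $k$ with $k_2>0$, take $\lambda=k_2/(\kappa k_1)$ in Lemma \ref{lem:scale}. Then $s^2=\kappa k_1^2/k_2$, which proves (a).

If $h=h_0$, then $h_s=h_0$ for all $s$. For fixed $k$ with $k_2>0$, the number $\kappa=k_2/(\lambda k_1)$ tends to infinity as $\lambda\to0$. This proves (b).

The assertion about first integrals follows from a classical argument; compare \cite{Mos}. Let $\orb_k$ carry a horseshoe, and let $f$ be an analytic first integral. Then $f$ is constant on the stable manifold of the periodic orbit, and this manifold accumulates on itself by the inclination lemma. So $f$ is constant on short analytic arcs in the energy level that cross the stable manifold transversely. Hence $\d f\wedge\d h$ vanishes on an open subset of that level. The horseshoe persists on nearby levels, so $\d f\wedge\d h$ vanishes on a set of positive measure in $\orb_k\cong\R^4$. Being analytic, it vanishes identically.
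\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $\pi:\g\to\t_4$ be a surjective homomorphism. Let $\mathfrak d\subset\g$ be the horizontal space of the metric, and $h$ its hamiltonian. Since $\mathfrak d$ generates $\g$, we have $\g=\mathfrak d+[\g,\g]$. If $p\in\t_4^*$ annihilates $[\t_4,\t_4]$ and $h(\pi^*p)=0$, then $\pi^*p$ annihilates both summands, so $p=0$. Thus $h\circ\pi^*$ is admissible.

The injection $\pi^*$ is a Poisson map, so it embeds the Euler flow of $h\circ\pi^*$ in that of $h$. The horseshoes of part (a) have positive energy, which we may rescale to $1/2$. By the Smale--Birkhoff theorem, the Euler flow has positive entropy on a compact invariant set $\Lambda\subset\{h=1/2\}\subset\g^*$.

The set $\Sigma\times\Lambda$ is invariant under the geodesic flow. Give it the product of a locally left-invariant riemannian distance and a norm. The projection to $\Lambda$ does not increase distances, so separated subsets of $\Lambda$ lift to separated subsets of the compact set $\{x\}\times\Lambda$, for any $x\in\Sigma$. The entropy of the geodesic flow is therefore at least that of the Euler flow on $\Lambda$.
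\end{proof}

\section{The degenerate case when $\kappa=0$}

On a fixed coadjoint orbit, the limit of high energy is $\vf_0$. Under the hypothesis of Theorem \ref{thm:main}(c), the rays of two opposite channels join up exactly. The horseshoe then comes from the derivative of the passage map.

\begin{prop}\label{prop:zero}
If $e_3$ is orthogonal to $e_1$ or to $e_2$, then $\vf_0$ has a horseshoe.
\end{prop}

\begin{proof}
By symmetry, assume that $\ip{e_1}{e_3}=0$. For $\epsilon=\pm1$, the line
$$q_1=\epsilon t,\qquad q_2=0,\qquad u=\epsilon e_1$$
is a trajectory in $M_0$. These two lines supply rays for the channels $\pm q_1\geq L$, which are thus $L^{-2}$-straight. Let $S_\epsilon$ be the Poincar\'e map along the line from $t=-L$ to $t=L$. Then $S_\epsilon(0)=0$.

Let $y$ and $v\in e_1^\perp$ be the variations of $q_2$ and $u$. Linearizing (\ref{eq:vf}) and the equation of $M_0$ gives
$$\dot y=\ip{e_3\times e_1}v,\qquad\dot v=q_1\,e_1\times v+\epsilon y\,e_1\times e_2,\qquad q_1y=\ip{e_3}v.$$
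It follows that
\begin{equation}\label{eq:weber}
\ddot y+\left[t^2+\epsilon\ip{e_2}{e_3}\right]y=0.
\end{equation}
The vectors $e_3$ and $e_3\times e_1$ are orthogonal and have equal length. So, up to a constant factor, $(Ly,\dot y)$ are orthonormal coordinates for $v$ at $t=\pm L$. Since $u$ is constant along the line, $\d S_\epsilon(0)$ is the transfer matrix of (\ref{eq:weber}) in these coordinates.

Equation (\ref{eq:weber}) is solved by Weber's functions $W(a,\pm\sqrt2\,t)$, with $a=-\epsilon\ip{e_2}{e_3}/2$. By \cite[\S12.14]{DLMF}, as $x\to+\infty$,
$$W(a,x)=\sqrt{\frac{2\mu}x}\,(\cos\phi+o(1)),\qquad W(a,-x)=\sqrt{\frac2{\mu x}}\,(\sin\phi+o(1)).$$
Here $\phi=x^2/4-a\log x+{\rm const}$ and $\mu=\sqrt{1+\e^{2\pi a}}-\e^{\pi a}\in(0,1)$. The leading terms of the derivatives are obtained by differentiation. The vectors $(Ly,\dot y)$ of these two solutions are therefore asymptotically orthogonal at both $t=-L$ and $t=L$. Between these times their lengths are multiplied by $\mu+o(1)$ and $\mu^{-1}+o(1)$. So the singular values of $\d S_\epsilon(0)$ tend to $\mu$ and $\mu^{-1}$ as $L\to\infty$.

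Choose $L_n\to\infty$ so that $\d S_\epsilon(0)$ converges to a linear map $A_\epsilon$ for both signs. Since $\mu<1<\mu^{-1}$, each $A_\epsilon$ is crossing. Next choose $\delta_n\to0$ so quickly that, in the coordinate $z/\delta_n$, the maps $S_\epsilon$ converge locally uniformly to $A_\epsilon$. In this coordinate the return maps of the two channels are twisting sequences, by Lemma \ref{lem:channel}. Lemma \ref{lem:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Fix $k$ and let $\lambda\to\infty$ in Lemma \ref{lem:scale}. Then $s\to0$ and $\kappa\to0$. In the canonical coordinates of section \ref{ssec:poisson}, the restriction of $h_s$ to $\orb_{(1,\kappa)}$ is a polynomial whose coefficients tend to those of $h_0$ on $\orb_{(1,0)}$. The horseshoe of Proposition \ref{prop:zero} therefore persists for all large $\lambda$.
\end{proof}

\noindent{\bf Remark.} The last proof uses only that $\vf_0$ has a horseshoe, which is an open condition on $h_0$. Part (c) thus extends to all $h$ whose principal part lies in some open set containing the principal parts allowed there. The other coefficients of $h$ are arbitrary.

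\end{document}
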